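\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\defect}{\operatorname{def}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbf T}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\phi{\varphi}

\begin{document}

\begin{abstract}
Ionescu and Russo characterized scrolls among dual defective manifolds by an inequality for the variety of lines through a general point. We give a short proof of their theorem, using linear algebra in the tangent space at that point. It avoids Mori theory, the Barth--Larsen Theorem and Sato's classification. We also recover their optimal bound on the dual defect, with its cases of equality.
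\end{abstract}

\title{On scrolls among dual defective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives an elementary proof of the main theorem of Ionescu and Russo's paper \cite{IR}, which recognizes scrolls among dual defective manifolds from the lines through a general point.

Let $X\subset\p^N$ be a complex projective manifold of dimension $n$, whose dual variety has codimension $k+1\geq 2$. A general tangent hyperplane touches $X$ along a linear $\p^k$. By Ein's work \cite{Ein}, the lines of this $\p^k$ through a general point $x$ belong to a smooth family $C_x\subset\p^{n-1}$ of dimension $\frac{n+k-2}{2}$. Theorem~3.4 of \cite{IR} says that $X$ is an $\frac{n+k}{2}$-scroll precisely when the dimension of $C_x$ is more than twice its codimension in its linear span. In particular, $k\leq\frac{n+2}{3}$ unless $X$ is a scroll.

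The point is to show that $C_x$ is linear; a criterion from \cite{Ein2} then produces the scroll. The proof in \cite{IR} first passes to a fiber of a Mori contraction, using \cite{BSW, Wi}, Hwang's non-degeneracy theorem \cite{Hwang} and the computation of the defect of the fiber in \cite{BFS}. A study of contact lines, together with Zak's Theorem on Tangencies \cite{Zak}, then covers $C_x$ by large linear spaces. Finally, Sato's classification \cite{Sato} and the Barth--Larsen Theorem \cite{BL} are applied to $C_x$. For $k>\frac{n+2}{3}$ there is now another way in: the normal bundle of a general contact locus splits by the recent theorem of Du, Gao and Zhang on uniform bundles \cite[Theorem~1.2]{DGZ}, which rests on a long $2$-adic study of Chern classes.

We use none of these results to prove that $C_x$ is linear. The Hessian of one general tangent hyperplane defines a quadric containing $C_x$. A dimension count shows that the vertex of this quadric, taken in the span of $C_x$, lies in $C_x$. At points of the vertex, the tangent spaces to $C_x$ are maximal isotropic. Deformations of lines supply bilinear forms which allow us to shrink the vertex while enlarging, by the same amount, the part that these tangent spaces have in common. The inequality in the theorem ensures that a line is still left when the common part has become the whole tangent space. This forces $C_x$ to be linear, see Proposition~\ref{linear} and Theorem~\ref{main}. The last section, which is not needed for the theorem, deduces the bound on the defect and treats the cases of equality.

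\section{Preliminaries}

\begin{enumerate}
\item[$(*)$] {\it Setting and notation}
\end{enumerate}

We work over $\CC$. Let $X\subsetneq\p^N$ be smooth, irreducible and non-degenerate, of dimension $n$. Its {\it dual defect} is $\defect(X)=N-1-\dim(X^*)$, where $X^*$ is the dual variety. We call $X$ an {\it $r$-scroll} if it is the projectivization of a vector bundle of rank $r+1$ over a manifold, with linearly embedded fibers. For a vector space $V$, we write $\p(V)$ for the space of its one-dimensional subspaces.

Fix a general point $x\in X$ and an affine chart $\CC^N\subset\p^N$ with origin $x$. For $y\in X\cap\CC^N$, the tangent space $\TT_yX$ is viewed as a vector subspace of $\CC^N$, and we put $\TT=\TT_xX$. The line through $x$ with direction $v\neq0$ is denoted by $l_v$. The lines on $X$ through $x$ form a closed subscheme $\mathcal L_x\subseteq\p(\TT)$.

\begin{enumerate}
\item[$(**)$] {\it Some standard facts}
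\end{enumerate}

Since $x$ is general, every line $l\subset X$ through $x$ has spanned normal bundle, so that
\begin{equation}\label{free}
N_{l/X}\simeq\O(1)^{a}\oplus\O^{n-1-a}
\end{equation}
for some $a\geq0$. The scheme $\mathcal L_x$ is smooth of dimension $a$ at $[l]$, with tangent space $H^0(N_{l/X}(-x))$; see \cite[II.1, II.3]{Ko}.

A vector bundle on $\p^r$ which is trivial on all lines through one point is trivial \cite[Theorem~I.3.2.1]{OSS}. As in \cite{IR}, scrolls will be recognized by the following criterion.

\begin{Theorem}{\rm(\cite[Theorem~1.7]{Ein2})}\label{criterion}
If $X$ contains a linear space of dimension $r>\frac n2$ with trivial normal bundle, then $X$ is an $r$-scroll.
\end{Theorem}

The next lemma is an easy case of Zak's theorem that the Gauss map is finite \cite{Zak}. We prove it directly.

\begin{Lemma}\label{gauss}
Let $C$ be a smooth irreducible projective variety having the same embedded tangent space $\Lambda$ at all points of a line $\lambda\subseteq C$. Then $C=\Lambda$.
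\end{Lemma}

\begin{proof}
We have $N_{\lambda/C}=N_{\lambda/\Lambda}\simeq\O(1)^{\dim(C)-1}$. So the lines on $C$ through a point of $\lambda$ move in a family of dimension $\dim(C)-1$, and they fill up $C$. All of them lie in $\Lambda$.
\end{proof}

\section{Lines through a general point}

Let $C$ be an irreducible component of $\mathcal L_x$ and let $\widehat C\subseteq\TT$ be the cone over it. For $v\in\widehat C\setminus0$, denote by $\Pi_v\subseteq\TT$ the tangent space to $\widehat C$ at $v$. The spaces $\Pi_v$ form a vector bundle over $\widehat C\setminus 0$.

The sections of $N_{l_v/\p^N}$ have the form $tv\mapsto w+tw'$, with $w,w'\in\CC^N$ taken modulo $v$. Such a section belongs to $N_{l_v/X}$ if and only if
\begin{equation}\label{section}
w+tw'\in\TT_{tv}X\quad\text{for all }t\in\CC.
\end{equation}
Taking $w=0$ gives the known description (cf.\ \cite[Proposition~2.2]{IR}, which builds on an observation of Buch)
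\begin{equation}\label{Pi}
\Pi_v={\textstyle\bigcap\limits_{t\in\CC}}\TT_{tv}X.
\end{equation}

As $N_{l_v/X}$ is spanned, for each $w\in\TT$ there is some $w'$ satisfying \eqref{section}. By \eqref{Pi}, $w'$ is unique modulo $\Pi_v$, and we may take $w'=0$ if $w\in\Pi_v$. Thus $w\mapsto w'$ defines a linear map
$$\theta_v:\TT/\Pi_v\to\CC^N/\Pi_v.$$
It has three properties.

First, $\theta_v$ depends regularly on $v\in\widehat C\setminus0$. Indeed, the solutions $(w,w')$ of \eqref{section} form a vector bundle, since they have constant dimension and are defined by linear equations whose coefficients are polynomials in $v$.

Secondly, $\theta_{cv}=c\,\theta_v$ for $c\in\CC^*$, as we see by replacing $t$ with $ct$.

Thirdly, {\it $\theta_v$ has no eigenvector}. For if \eqref{section} holds with $w'=cw$, then $w\in\TT_{tv}X$ whenever $1+ct\neq0$. By continuity this holds for all $t$, so $w\in\Pi_v$.

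\begin{Lemma}\label{bilinear}
Let $0\neq Z\subseteq\widehat C$ and $B\subseteq\TT$ be vector subspaces such that $\Pi_v\subsetneq B$ for all $v\in Z\setminus0$. Then there is a nonzero bilinear form $\beta:Z\times B\to\CC$ with $\beta(v,\Pi_v)=0$ for all $v\in Z\setminus0$.
\end{Lemma}

\begin{proof}
Take $v_0\in Z\setminus0$. Having no eigenvector, $\theta_{v_0}$ cannot map $B/\Pi_{v_0}\neq0$ into itself. So some linear form $h$ on $\CC^N$ vanishes on $B$ but not on $\theta_{v_0}(B/\Pi_{v_0})$. Put $\beta(v,w)=h(\theta_v(w))$. For fixed $w\in B$, this function of $v$ is regular on $Z\setminus0$ and homogeneous of degree one, hence linear.
\end{proof}

\section{Scrolls among dual defective manifolds}

From now on $k=\defect(X)>0$, and we put $r=\frac{n+k}{2}$. Let $H$ be a general hyperplane tangent to $X$ at $x$. Let $q$ be the Hessian at $x$ of a local equation of $X\cap H$ in $X$; it is a symmetric bilinear form on $\TT$. We recall the basic consequence of reflexivity.

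\begin{Proposition}{\rm(\cite[Section~2]{Ein})}\label{hessian}
The singular scheme of $X\cap H$ is a linear space $L\simeq\p^k$, and the Hessians along $L$ give a symmetric isomorphism $N_{L/X}\simeq N^*_{L/X}(1)$. In particular, the kernel of $q$ is $K=\TT_xL$.
\end{Proposition}

It follows that a line $l\subseteq L$ has $\deg(N_{l/X})=k-1+\frac{n-k}{2}=r-1$. So $\p(K)$ lies in a component $C=C_x$ of $\mathcal L_x$ of dimension $r-1\geq1$. Two components of this dimension would meet in $\p^{n-1}$, while $\mathcal L_x$ is smooth. Hence $C_x$ is the only component of dimension $r-1$, and it does not depend on $H$.

We apply the notation of the previous section to $C$, so that $\dim(\Pi_v)=r$. Orthogonals in $\TT$ are taken with respect to $q$. For a subspace $S\supseteq K$ we have
$$\dim(S)+\dim(S^\perp)=2r\quad\text{and}\quad S^{\perp\perp}=S.$$
Isotropic subspaces have dimension at most $r$, and those of dimension $r$ are their own orthogonals.

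Let $U\subseteq\TT$ be the span of $\widehat C$ and let $e$ be the codimension of $C$ in $\p(U)$. Put $V=U^\perp$. Then
$$K\subseteq V,\qquad\dim(U)=r+e,\qquad\dim(V)=r-e.$$

\begin{Lemma}\label{vertex}
We have $V\subseteq\widehat C$, and $V\subseteq\Pi_v=\Pi_v^\perp$ for all $v\in V\setminus0$.
\end{Lemma}

\begin{proof}
The lines on $X$ through $x$ lie in $X\cap H$, so $q(v,v)=0$ for $v\in\widehat C$. Differentiating, we get $q(v,\Pi_v)=0$. Thus $v\mapsto q(v,\cdot)$ is a section of the rank $e$ bundle on $\widehat C\setminus0$ with fibers $(U/\Pi_v)^*$. Its zero locus is $(V\cap\widehat C)\setminus0$, which is nonempty because it contains $K\setminus0$. This locus therefore has dimension at least $r-e=\dim(V)$. Hence $V\subseteq\widehat C$, and so $V\subseteq\Pi_v$ for $v\in V\setminus0$.

For such $v$ and for any $u\in\widehat C$ we have $q(u-v,u-v)=0$, since $q(u,v)=0$. Passing to the tangent cone at $v$, we see that $\Pi_v$ is isotropic. It has dimension $r$, so $\Pi_v=\Pi_v^\perp$.
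\end{proof}

\begin{Proposition}\label{linear}
If $\dim(C)>2e$, then $C$ is a linear space.
\end{Proposition}

\begin{proof}
The hypothesis reads $2\dim(V)\geq r+2$. Consider the pairs $(Z,I)$ of subspaces $Z\subseteq V\subseteq I\subseteq\TT$ such that:
\begin{enumerate}
\item[(a)] $I$ is isotropic;
\item[(b)] $\dim(Z)+\dim(I)=2\dim(V)$;
\item[(c)] $I\subseteq\Pi_v$ for all $v\in Z\setminus0$.
\end{enumerate}
By Lemma~\ref{vertex}, $(V,V)$ is such a pair. Choose one with $\dim(I)$ maximal. We have $\dim(I)\leq r$ by (a), so $\dim(Z)\geq2$ by (b). If $\dim(I)=r$, then $\Pi_v=I$ for all $v\in Z\setminus0$, and $C$ is linear by Lemma~\ref{gauss}.

Assume that $\dim(I)<r$. Then $B=I^\perp$ strictly contains $\Pi_v^\perp=\Pi_v$ for all $v\in Z\setminus0$. Let $\beta$ be given by Lemma~\ref{bilinear}. It vanishes on $Z\times I$, and $q$ is non-degenerate on $B/I$. So there is a linear map $A:Z\to B$ with $\beta(v,w)=q(Av,w)$ for all $v\in Z$ and $w\in B$. The properties of $\beta$ become
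$$A(Z)\not\subseteq I\quad\text{and}\quad Av\in\Pi_v^\perp=\Pi_v\ \text{ for all }v\in Z\setminus0.$$
We check that
$$Z'=A^{-1}(I),\qquad I'=I+A(Z)$$
is again a pair as above. Each vector of $I'$ lies in $\Pi_v$ for some $v\in Z\setminus0$ and is therefore isotropic, which gives (a). The isomorphism $Z/Z'\simeq I'/I$ gives (b). For (c), take $v\in Z'\setminus0$ and $u\in Z$. For small $t\neq0$, both $A(v+tu)$ and $Av\in I$ lie in $\Pi_{v+tu}$, hence so does $Au$. Letting $t\to0$, we get $Au\in\Pi_v$.

Since $I'\supsetneq I$, this contradicts the choice of $(Z,I)$.
\end{proof}

\begin{Theorem}{\rm(\cite[Theorem~3.4]{IR})}\label{main}
Let $X\subset\p^N$ be as in {\rm($*$)}, of dual defect $k>0$, and let $T\simeq\p^m$ be the linear span of $C_x\subset\p^{n-1}$. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $X$ is an $\frac{n+k}{2}$-scroll, with base of dimension $\frac{n-k}{2}$;
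\item[{\rm(ii)}] $\dim(C_x)>2\codim_T(C_x)$, that is, $k>\frac{4m+6-3n}{3}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The two forms of (ii) agree because $\dim(C_x)=\frac{n+k-2}{2}$.

Assume (i). The lines through $x$ in the fiber of the scroll have $a=r-1$ in \eqref{free}, so they form a component $\p^{r-1}$ of $\mathcal L_x$. By uniqueness this component is $C_x$. Thus $\codim_T(C_x)=0$, and (ii) holds.

Assume (ii). By Proposition~\ref{linear}, the lines of $C_x$ sweep out a linear space $P\simeq\p^r$ contained in $X$. For each line $l\subset P$ through $x$, the subbundle $N_{l/P}\simeq\O(1)^{r-1}$ is the ample part of $N_{l/X}\simeq\O(1)^{r-1}\oplus\O^{n-r}$. So $N_{P/X}$ is trivial on all these lines, hence trivial. As $r>\frac n2$, Theorem~\ref{criterion} gives (i).
\end{proof}

\section{The bound on the dual defect}

Since $m\leq n-1$, Theorem~\ref{main} already shows that $k\leq\frac{n+2}{3}$ if $X$ is not a scroll. For the case of equality, \cite{IR} appeals to \cite{Sato, NO}. The maps $\theta_v$ allow a direct argument.

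\begin{Proposition}\label{ten}
If $X$ is not a scroll and $k=\frac{n+2}{3}$, then $n=10$.
\end{Proposition}

\begin{proof}
Put $s=\frac{n-k}{2}=k-1\geq1$; we have to show that $s=3$. By Lemma~\ref{vertex}, the spaces $M_v=\Pi_v/K$ form a maximal isotropic subbundle $M$, of rank $s$, in the trivial bundle with fiber $\TT/K$ over $\p(K)\simeq\p^s$. The quotient is $M^*$. Since $C$ is not linear, Lemma~\ref{gauss} shows that $M_v$ is not constant, so $\mu=\deg(M^*)>0$.

{\it Step 1: $M(1)$ is spanned at a general point.} The fibers $E_y$ of $N_{L/X}(-1)$ are $2s$-dimensional subspaces of $\CC^N/K$, with $E_y=\TT_yX/K$ for $y\in K=L\cap\CC^N$. By Proposition~\ref{hessian} they carry non-degenerate quadratic forms $q_y$ with values in $\O_L(-1)$. If $w\in E_y$ for all $y$ on a complete curve, then $q_y(w)$ is a section of $\O(-1)$ on that curve, so it vanishes. Therefore
$$\Sigma=\{(y,w)\in L\times E_x\mid w\in E_y,\ q_y(w)\neq0\}$$
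has finite fibers over $E_x$, and $\dim(\Sigma)\leq2s<k+s$. The fiber of $\Sigma$ over $v\in K\setminus0$ is open in $E_x\cap E_v\supseteq M_v$, so it is empty or of dimension at least $s$. Hence it is empty for general $v$. Then $E_x\cap E_v$ is isotropic for $q_v$, so it equals $M_v$. In other words, $\TT\cap\TT_vX=\Pi_v$.

Fix such a $v$. If \eqref{section} holds with $w,w'\in\TT$, then $w+w'\in\TT\cap\TT_vX=\Pi_v$. So $\theta_v(w)=-w$, and $w\in\Pi_v$. Thus the forms $h\circ\theta_v$, with $h\in(\CC^N/\TT)^*$, span $(\TT/\Pi_v)^*\simeq M_v$. By regularity and homogeneity, each $h\circ\theta$ is a global section of $M(1)$.

{\it Step 2: a space of matrices of constant rank.} By Step 1, on every line in $\p(K)$ through $[v]$ we have $M\simeq\O^{s-\mu}\oplus\O(-1)^\mu$. On such a line $H^1(M)=0$, so $0\to M\to\O^{2s}\to M^*\to0$ is the direct sum of $\mu$ Euler sequences and a sequence of trivial bundles. The derivative $M_v\to M_v^*$ of the subspace $M_v$ along the line thus has rank $\mu$. It is skew-symmetric because $M$ is isotropic. Varying the direction, we obtain a skew-symmetric map $\omega:\O^s\to\O(1)^s$ of constant rank $\mu\geq2$ on $\p^{s-1}$. Its image $G$ satisfies $G\simeq G^*(1)$, so $c_1(G)=\frac\mu2\neq0$ and $\mu<s$.

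{\it Step 3: $s=3$.} The Chern polynomials of $G$ and of $\ker(\omega)$ have degrees at most $\mu$ and $s-\mu$, and their product is $1$ modulo $t^s$. So this product is $1+\gamma t^s$, where $\gamma\neq0$ because $c_1(G)\neq0$. Hence $c_t(G)=\prod_{i=1}^\mu(1+\alpha_it)$, with distinct complex numbers $\alpha_i$ of the same modulus. As $G\simeq G^*(1)$ and $\mu<s$, the map $\alpha\mapsto1-\alpha$ permutes the $\alpha_i$. They therefore lie on two circles with centers $0$ and $1$, whence $\mu=2$. Now $\omega$ embeds $\p^{s-1}$ linearly in the Grassmannian $\mathbb G(1,s-1)$, whose linear subspaces have dimension at most $\max\{s-2,2\}$. Since $s>\mu$, we get $s=3$.
\end{proof}

The full form of the bound refers to a Mori contraction, so we recall what is needed. Since $\dim(C_x)\geq\frac{n-1}{2}$, there is a Mori contraction $\phi:X\to W$ of the lines of $C_x$ \cite{BSW}. Its general fiber $F$ has Picard group generated by the hyperplane class \cite{Wi}, and $\defect(F)=k+\dim(W)$ \cite[Theorem~(1.2)]{BFS}. We denote by $S^{10}\subset\p^{15}$ the spinor variety; it is self-dual, of defect $4$.

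\begin{Corollary}{\rm(\cite[Corollary~3.5]{IR})}\label{bound}
Let $X$ be as in {\rm($*$)}, of dual defect $k>0$. If $X$ is not a scroll, then
$$k\leq\frac{n+2-4\dim(W)}{3}\leq\frac{n+2}{3}.$$
Moreover:
\begin{enumerate}
\item $k=\frac{n+2}{3}$ exactly when $X$ is projectively equivalent to $S^{10}$;
\item the first inequality is an equality exactly when $F$, in its span, is projectively equivalent to $S^{10}$, and then $\dim(W)=n-10\leq3$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The lines of $C_x$ lie in the fiber through $x$, so $m\leq n-1-\dim(W)$. The bound follows from Theorem~\ref{main}.

If $k=\frac{n+2}{3}$, then $W$ is a point and $n=10$ by Proposition~\ref{ten}. So the hyperplane class generates $\Pic(X)$, and $X$ is Fano of index $r+1=8$. By Mukai's classification \cite{Mukai}, such a tenfold is a complete intersection or $S^{10}$; neither admits an isomorphic projection. Non-linear complete intersections are not dual defective \cite[Proposition~3.1]{Ein}, which proves (1).

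The fiber $F$ is not linear, since $C_x$ is not. Having cyclic Picard group, it is not a scroll. Equality in the first inequality means that $\defect(F)=\frac{\dim(F)+2}{3}$. So (2) follows from (1) applied to $F$, with $\dim(W)=4-k\leq3$.
\end{proof}

\begin{Remark}
The limit argument in Proposition~\ref{linear} is a variant of a classical one for linear spaces of matrices of bounded rank, see e.g.\ \cite{EH}. The factorization of $1+\gamma t^s$ in Proposition~\ref{ten} is the method of Tango \cite{Ta}. For the relation between dual defective manifolds, matrices of constant rank and bundles with $G\simeq G^*(1)$, see Ilic and Landsberg \cite{IL}.
\end{Remark}

\end{document}
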